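\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\FD}{\mathcal D}
\newcommand{\FE}{\mathcal E}
\newcommand{\FA}{\mathcal A}
\newcommand{\FY}{\mathcal Y}
\newcommand{\FQ}{\mathcal Q}
\newcommand{\el}{\operatorname{el}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Van Kampen Colimits of Tame and Wild Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Software models are assembled by colimits. Their instances can be assembled and taken apart again without loss exactly when the colimit has the \emph{Van Kampen} property. For diagrams of presheaves whose shape is a graph, K\"onig and Wolter reduced this property to an efficiently checkable condition on paths. Their condition does not apply once the shape prescribes that certain paths commute.

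We determine, for every finite category taken as shape, whether the property can be checked. There are only two cases. If the shape is \emph{tame}, the Van Kampen property of finite diagrams is decidable in cubic time. If it is \emph{wild}, the property is undecidable, even when only finite instances are admitted. A computable combinatorial condition separates the two cases. Behind this lies a dichotomy for groups: the fundamental groups of the finite diagrams of a given shape either are all virtually free or include every finitely presented group.
\end{abstract}

\maketitle

\section{Introduction}
A colimit is Van Kampen if the objects over it are the same as compatible families of objects over its components. In \cite{KW}, K\"onig and Wolter gave a checkable criterion for this in presheaf topoi, for diagrams indexed by graphs. The present paper treats diagrams indexed by arbitrary finite categories, and finds exactly the shapes for which a checkable criterion exists.

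\subsection{Motivation}
In fibred semantics a model is an object $M$ of a presheaf topos, and an instance is an arrow into $M$. A system of related models is a diagram. It behaves compositionally if and only if its colimit is Van Kampen (VK). The definition of VK quantifies over all instances, so it gives no algorithm. The theorem of \cite{KW} removes this quantifier: VK holds if and only if no two elements of the models are joined by two different proper mapping paths.

A graph, however, cannot express that two composites agree. Suppose that three models overlap pairwise and that the three overlaps have a common core. The resulting squares commute, and one expects the corresponding squares of instances to commute as well. The shape is then a category which is not free. Commutativity conditions leave the colimit unchanged, but they change the VK property. For example, a commuting square of one-element sets is VK, although its first and last elements are joined by two paths. Path uniqueness is thus no longer the right test.

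If the shape is part of the input, there can be no test at all, because triviality of finitely presented groups can be encoded. But a modeling tool works with a fixed shape and varying models. So the question is for which shapes the VK property can be decided, and at what cost.

The \emph{first contribution} of this paper is a complete answer (Theorem~\ref{theo:main}). Every finite category is either tame or wild, and one can compute which. For tame shapes VK is decidable in cubic time, and for wild shapes it is as hard as the halting problem. Nothing lies in between. No assumption is made on the category: it may have parallel arrows, automorphisms and non-invertible endomorphisms. The shape with three overlaps and a core turns out to be wild.

The \emph{second contribution} is the test for tame shapes (Theorem~\ref{theo:criterion} and Sect.~\ref{sec:practice}). It replaces the diagram by a graph of finite groups, and asks for trivial groups and for path uniqueness in this graph. For shapes without commutativity conditions it reduces to the test of \cite{KW}.

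Sect.~\ref{sec:prelim} fixes notation and lists the results we use. Sect.~\ref{sec:main} states the main theorem and applies it to multimodeling, and Sect.~\ref{sec:proof} proves it. Sect.~\ref{sec:counter} shows what changes for infinite shapes and outside presheaf topoi. Sect.~\ref{sec:practice} describes the algorithm, and Sect.~\ref{sec:conc} lists open questions.

\subsection{Related Work}
Van Kampen squares are the basis of adhesive categories \cite{LS}. Heindel and Soboci\'nski \cite{HS} characterized VK colimits of any shape as bicolimits of spans. Combinatorial criteria are known for pushouts \cite{WK} and for graph-shaped diagrams \cite{KW}, the latter being the closest earlier work. That VK for sets means simple connectivity of the category of elements (Lemma~\ref{lem:mono}) is standard covering theory, cf.\ \cite{GZ,Pare}, and is a low-dimensional case of descent in higher topoi \cite{Lurie}. We claim no novelty for it.

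Chen \cite{Chen} classified finite shapes with respect to a different question, namely whether all diagrams of injections have cocones. His criterion is also decidable and is also phrased in terms of paths in the shape.

Our links are composed like the diagrams of a partition monoid. When all arrows are epimorphisms, the links built from arrows by composition and converse are, up to duality, the zigzag maps of Spielberg \cite{Spi}. Their domains are analogues of Li's constructible ideals \cite{Li}. The exclusion of polygons is a form of the hypertree condition of Duchet, Flament and Slater, see \cite{BLS}. Connections between cancellative categories and graphs of groups are studied in \cite{LW}. The coloured graphs of Sect.~\ref{sec:wild} are chamber systems in the sense of Tits \cite{Tits}, and we use them like gadgets in constraint satisfaction \cite{FV}. The words tame and wild are borrowed from representation theory. To our knowledge, neither the algorithmic nor the group-theoretic dichotomy has been obtained before.

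\section{Preliminaries}\label{sec:prelim}
Throughout, $\I$ is a finite category, called the \emph{shape}. For instance, a finite graph without directed cycles, together with any commutativity conditions, presents such a category. We work in $\G=Set^\B$, where $\B$ is a non-empty finite category whose objects are called sorts. A \emph{diagram} is a functor $\FD:\I\to\G$. It yields a diagram of sets $\FD(X)$ for each sort $X$. It is \emph{finite} if all sets $\FD_i(X)$ are finite, and its \emph{size} is their total number of elements.

For a category $\J$, let $\Pi(\J)$ be the groupoid obtained by inverting all arrows. Its vertex groups are the fundamental groups of the components of $\J$. We write $W_x$ for the set of all arrows with source $x$.

Let $\FA$ be a diagram of sets. We write $|\FA|$ for the disjoint union of the $\FA_i$, and $fx$ for $\FA_f(x)$. The \emph{category of elements} $\el\FA$ has the objects $x\in|\FA|$ and an arrow $f:x\to fx$ whenever $fx$ is defined. Thus $W_x=W_i$ for $x\in\FA_i$. We call $\FA$ \emph{1-connected} if $\el\FA$ is connected and has trivial fundamental group. The representable diagram $\FY^i=\I(i,-)$ is 1-connected, because $\el\FY^i$ has an initial object. We have $|\FY^i|=W_i$, and an element $x\in\FA_i$ is the same as a morphism $\FY^i\to\FA$, $a\mapsto ax$. The \emph{fundamental groups of} $\FD:\I\to\G$ are those of the components of the categories $\el\FD(X)$.

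We use four results from group theory.
\begin{enumerate}
\item[(G1)] The set of finite presentations of the trivial group is recursively enumerable, and is complete for this class (r.e.-complete). This is the Adian--Rabin theorem, see \cite{Rabin,Miller}.
\item[(G2)] It is undecidable whether a finitely presented group has a non-trivial finite quotient \cite[Theorem A]{BW}.
\item[(G3)] Some non-trivial finitely presented group has no non-trivial finite quotient \cite{Higman}.
\item[(G4)] Consider a finite connected graph of finite groups, with injective edge homomorphisms. Its fundamental group is virtually free, i.e., has a free subgroup of finite index. It contains the vertex groups and maps onto the fundamental group of the underlying graph \cite[I.5 and II.2.6]{Serre}.
\end{enumerate}

\section{An Equivalent Condition for Decidability}\label{sec:main}

\subsection{Van Kampen Colimits}
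A natural transformation $\tau:\FE\Rightarrow\FD$ is \emph{cartesian} if its naturality squares are pullbacks. Let $\kappa:\FD\Rightarrow\Delta S$ be the colimiting cocone. Pulling back along $\kappa$ is a functor $\kappa^*$ from $\G{\downarrow}S$ to the category of cartesian transformations into $\FD$. It has a left adjoint, given by taking colimits.

\begin{defi}[Van Kampen Diagram, cf.\ \cite{HS}]
$\FD$ is \emph{VK} if $\kappa^*$ is an equivalence. A finite diagram is \emph{finitely VK} if it is VK in the topos $FinSet^\B$, i.e., if only finite instances are admitted.
\end{defi}

\begin{lem}\label{lem:mono}
A diagram is VK if and only if all its fundamental groups are trivial. A finite diagram is finitely VK if and only if none of them has a non-trivial finite quotient.
\end{lem}

\begin{proof}
In $Set$, passing to fibres identifies cartesian transformations into $\FD$ with functors $L:\Pi(\el\FD)\to Set$. The colimit $S$ is the set of components of $\el\FD$, and $\kappa^*$ is restriction along $\Pi(\el\FD)\to S$. So $\kappa^*$ is fully faithful, and $L$ is in its essential image if and only if all vertex groups act trivially. In $\G$, the unit and counit of the adjunction are computed sortwise. This proves both ``if'' parts.

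Conversely, suppose that a fundamental group at sort $X$ acts non-trivially on some set. Extend this action to a functor $L:\Pi(\el\FD(X))\to Set$, and add a fixed point so that all values of $L$ are non-empty. Define
\[
\FE_i(Y)=\coprod_{y\in\FD_i(Y)}\ \prod_{\beta\in\B(Y,X)}L(\beta y).
\]
Arrows of $\B$ act by reindexing the product, and arrows of $\I$ act through $L$. The projection $\FE\Rightarrow\FD$ is cartesian. At sort $X$ it maps onto $L$ via the factor $\beta=id$, so the group acts non-trivially there. Hence $\FE$ is not in the image of $\kappa^*$. If $\FD$ and the given action are finite, then $\FE$ is finite.
\end{proof}

\subsection{Equivalent Condition}
Two elements $x\in\FA_i$ and $y\in\FA_j$ of a diagram determine a pattern of coincidences among their images $ax$ and $by$. The next definition generates a finite stock of such patterns from the shape alone.

\begin{defi}[Link]\label{def:link}
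A \emph{link} $\lambda$ from $i$ to $j$ is an equivalence relation on the disjoint union of $W_i$ and $W_j$. We write $a^-$ for the elements of the first summand and $b^+$ for those of the second. The restrictions of $\lambda$ to the summands are $\lambda^-$ and $\lambda^+$.
\begin{itemize}
\item The \emph{converse} of $\lambda$ exchanges the two summands.
\item For a link $\mu$ from $j$ to $k$, the \emph{composite} $\lambda;\mu$ is the equivalence relation generated by $\lambda$ and $\mu$ on $W_i\sqcup W_j\sqcup W_k$, restricted to $W_i\sqcup W_k$.
\item Let $\theta$ be an equivalence relation on $W_i$, and let $F\subseteq W_i$ be a union of $\theta$-classes. The link $[\theta,F]$ from $i$ to $i$ restricts to $\theta$ on both summands, and relates $a^-$ with $b^+$ if and only if $a\,\theta\,b$ and $a\in F$. We put $[\theta]=[\theta,W_i]$.
\end{itemize}
The \emph{admissible} links form the smallest family closed under these rules.
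\begin{enumerate}
\item[(A1)] For each arrow $f:i\to j$, the link $\lambda_f$ generated by the pairs $((af)^-,a^+)$, $a\in W_j$, is admissible.
\item[(A2)] Converses and composites of admissible links are admissible.
\item[(A3)] If $\lambda$ is admissible, then so is $[\lambda^-]$.
\item[(A4)] Let $\lambda$ be an admissible link from $i$ to $i$ which relates $a^-$ with $a^+$ for at least one $a$. Then the link generated by $\lambda$ and all pairs $(b^-,b^+)$, $b\in W_i$, is admissible.
\end{enumerate}
\end{defi}

A partial bijection from $W_i$ to $W_j$ is the same as a link whose two restrictions are equality. Such links compose as partial maps.

\begin{defi}[Tame and Wild Shapes]\label{def:wild}
A \emph{polygon} is a sequence of sets $F_1,\dots,F_n$ with $n\ge3$, indexed modulo $n$, such that
\begin{itemize}
\item $F_k\cap F_{k+1}\neq\emptyset$ for all $k$, and
\item every point lies in at most two of the sets, and if it lies in two, their indices are consecutive.
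\end{itemize}
A finite category is \emph{wild} if there are an object $i$, an equivalence relation $\theta$ on $W_i$ and a polygon $F_1,\dots,F_n$ of unions of $\theta$-classes such that all links $[\theta,F_k]$ are admissible. Otherwise it is \emph{tame}.
\end{defi}

\begin{exa}\label{ex:shapes}\leavevmode
\begin{enumerate}
\item Let $\I$ be free on a graph without directed cycles. Paths $p:i\to z$ and $q:j\to z$ give a partial bijection $cp\mapsto cq$, $c\in W_z$. Two sets of the form $W_zp$ are nested or disjoint, so these maps and the empty maps are closed under (A2). Rules (A3) and (A4) produce only identities. Sets that are pairwise nested or disjoint form no polygon, so $\I$ is tame.
\item A finite group is tame, since all its admissible links are total bijections.
\item The shape $\Delta_{\le2}^{op}$ of 2-truncated simplicial objects is wild. Each of the three face maps $f$ out of $[2]$ gives the admissible link $[=,W_{[1]}f]$, as the composite of $\lambda_f$ with its converse. The three sets meet pairwise and have no common point.
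\end{enumerate}
\end{exa}

\begin{thm}[Dichotomy]\label{theo:main}
It is decidable whether a finite category $\I$ is tame or wild. For finite diagrams $\I\to\G$, the following holds.
\begin{enumerate}
\item[(T)] If $\I$ is tame, then all fundamental groups are virtually free. A diagram is VK if and only if it is finitely VK. For diagrams of size $m$, this can be decided in time $O(m^3)$, with a constant depending on $\I$.
\item[(W)] If $\I$ is wild, then from any finite presentation of a group $H$ one can compute a diagram whose fundamental groups, one for each sort, are isomorphic to $H$. Being VK is r.e.-complete, and being finitely VK is undecidable. Some diagram is finitely VK but not VK.
\end{enumerate}
\end{thm}

In particular, each of the following is equivalent to tameness: VK is decidable; VK is decidable in polynomial time; finite instances suffice to detect every failure of VK; some finitely presented group is not a fundamental group of a finite diagram.

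\subsection{Application of Theorem \ref{theo:main}}
In multimodeling the shape is usually a poset. Its maximal elements index the models, and the other elements index overlaps. For a zigzag $\gamma$ of comparable elements, let $U(\gamma)$ be the set of common upper bounds of all members of $\gamma$.

\begin{cor}\label{cor:poset}
A finite poset is wild if and only if there are closed zigzags $\gamma_1,\dots,\gamma_n$ at a common element such that $U(\gamma_1),\dots,U(\gamma_n)$ is a polygon. If every element lies below at most two maximal elements, the poset is tame.
\end{cor}

\begin{proof}
Identify $W_i$ with the set of elements above $i$. Rules (A1) and (A2) yield exactly the partial identities with domain $U(\gamma)$, for zigzags $\gamma$ from $i$ to $j$. Rules (A3) and (A4) add nothing. For the second claim, the intersections of consecutive sets in a polygon are at least three disjoint, non-empty, upward closed subsets of $W_i$. Each contains a maximal element.
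\end{proof}

So binary correspondences between models can be checked efficiently, however they are nested and whatever commutes among them. Tame shapes need not resemble graphs. The poset with two incomparable elements on each of $d+1$ levels is tame, and its nerve is a $d$-sphere.

Now consider the running example of \cite[Sect.~3.3]{KW}, with models $1,2,3$ and overlaps $12,13,23$. This shape is tame. Add a core $123$ below the three overlaps. The zigzags $123\le12\ge123$, $123\le23\ge123$ and $123\le13\ge123$ give the polygon
\[
\{12,1,2\},\qquad\{23,2,3\},\qquad\{13,1,3\}.
\]
Hence \emph{compositionality is undecidable for three finite models with pairwise overlaps and a common core}. This holds even if all seven components are finite sets and all instances are finite.

\section{The Proof of Theorem \ref{theo:main}}\label{sec:proof}
For (W), we realize admissible links by 1-connected diagrams and glue copies of these diagrams according to a group presentation. For (T), we turn the admissible links of a category of elements into partial bijections, and arrange their domains in trees.

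\subsection{From Links to Diagrams}
Let $\Gamma$ be a finite connected directed graph. Suppose we are given a diagram of sets $\FA^\alpha$ of shape $\I$ for each vertex $\alpha$, and a morphism $e:\FA^\alpha\to\FA^\beta$ for each edge $e:\alpha\to\beta$. Let $\Lambda$ be the graph with vertices $(\alpha,z)$, $z\in|\FA^\alpha|$, and edges $(\alpha,z)\to(\beta,ez)$. Its paths, in which edges may be traversed backwards, are the mapping paths of \cite{KW}. We call a closed path of $\Gamma$ \emph{traced} if it is the image of a closed path of $\Lambda$.

\begin{lem}[Gluing]\label{lem:glue}
If all $\FA^\alpha$ are 1-connected and $\FA$ is their colimit, then $\el\FA$ is connected. Its fundamental group is $\pi_1(\Gamma)/N$, where $N$ is normally generated by the traced closed paths.
\end{lem}

\begin{proof}
Connectedness is clear. Note that $|\FA|$ is the set of components of $\Lambda$. Let $G$ be a group. A functor $c:\el\FA\to G$ is a family of functions $c(f,-):\FA_i\to G$, one for each $f:i\to j$, satisfying $c(gf,z)=c(g,fz)\,c(f,z)$. It is therefore the same as a compatible family of functors $c_\alpha:\el\FA^\alpha\to G$.

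Since $\FA^\alpha$ is 1-connected, $c_\alpha(f,z)=\varphi_\alpha(fz)\varphi_\alpha(z)^{-1}$ for some function $\varphi_\alpha:|\FA^\alpha|\to G$, which is unique up to right multiplication by a constant. Compatibility along $e:\alpha\to\beta$ means that there is a constant $g_e$ with
\begin{equation}\label{eq:label}
\varphi_\beta(ez)=\varphi_\alpha(z)\,g_e\qquad\text{for all }z\in|\FA^\alpha|.
\end{equation}
Other choices of the $\varphi_\alpha$ replace $g_e$ by $k_\alpha^{-1}g_ek_\beta$ for constants $k_\alpha$. Labellings $(g_e)$ up to such changes are conjugacy classes of homomorphisms $\pi_1(\Gamma)\to G$.

For a given labelling, \eqref{eq:label} has a solution $\varphi$ if and only if the labels multiply to $1$ along every traced closed path. The solution is then unique up to left multiplication by a function $|\FA|\to G$, which amounts to a natural isomorphism of the functors $c$. So conjugacy classes of homomorphisms from $\pi_1(\el\FA)$ to $G$ correspond to those from $\pi_1(\Gamma)/N$ to $G$, naturally in $G$. The Yoneda lemma, in the category of groups and conjugacy classes of homomorphisms, gives the claim.
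\end{proof}

We say that $(\FA,x,y)$ \emph{realizes} a link $\lambda$ from $i$ to $j$ if $\FA$ is a finite 1-connected diagram of sets, $x\in\FA_i$, $y\in\FA_j$, and $\lambda$ is the kernel of the map
\[
W_i\sqcup W_j\to|\FA|,\qquad a^-\mapsto ax,\quad b^+\mapsto by.
\]

\begin{lem}\label{lem:realize}
Every admissible link has a realization.
\end{lem}

\begin{proof}
The link $\lambda_f$ is realized by $(\FY^i,id_i,f)$. Let $(\FA,x,y)$ realize $\lambda$. Then $(\FA,y,x)$ realizes its converse, and $(\FA,x,x)$ realizes $[\lambda^-]$.

If $(\FA',x',y')$ realizes $\mu$, form the pushout of $y:\FY^j\to\FA$ and $x':\FY^j\to\FA'$. It is 1-connected by Lemma~\ref{lem:glue}, since here $\Gamma$ is a tree. With the images of $x$ and $y'$ it realizes $\lambda;\mu$, because the pushout only identifies $by$ with $bx'$ for $b\in W_j$.

For (A4), form the coequalizer of $x,y:\FY^i\to\FA$. It identifies $bx$ with $by$ for all $b$, so it has the required kernel. Here $\Gamma$ is a cycle with two edges. This cycle is traced, since $ax=ay$ for some $a$. So the coequalizer is 1-connected.
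\end{proof}

\subsection{From Polygons to Groups}\label{sec:wild}

\begin{prop}\label{prop:wild}
Let $\I$ be wild. From a finite presentation of a group $H$ one can compute a finite diagram of sets $\FA$ such that $\el\FA$ is connected with fundamental group $H$.
\end{prop}

\begin{proof}
Take $i,\theta,F_1,\dots,F_n$ as in Definition~\ref{def:wild}, and fix realizations $(\FA^k,x_k,y_k)$ of the links $[\theta,F_k]$.

\emph{The presentation.} By adding generators for inverses and for prefixes of relators, we may assume that
\[
H=\langle\,\Sigma\mid o=1,\ \ r_1r_2r_3=1\text{ for }(r_1,r_2,r_3)\in R\,\rangle .
\]
Here $\Sigma$ is a finite set with an involution $s\mapsto\bar s$ and an element $o=\bar o$, and $R\subseteq\Sigma^3$ contains
\begin{equation}\label{eq:triples}
(s,\bar s,o),\qquad(s,o,\bar s),\qquad(o,s,\bar s)\qquad\text{for all }s\in\Sigma.
\end{equation}
We regard the members of $R$ as $n$-tuples by appending copies of $o$, and put $\mathbf o=(o,\dots,o)\in R$.

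\emph{The diagram.} Let $\Gamma_0$ be the graph with vertex set $R$ that has one edge of \emph{colour} $k$ between distinct $r,r'$ whenever $r_k=r'_k$. Call a path a \emph{$k$-path} if it uses only the colours $k$ and $k+1$, modulo $n$.

Every vertex $r$ is joined to $\mathbf o$ by a $k$-path. Indeed, if one of the two colours exceeds $3$, then $r$ and $\mathbf o$ agree in that position. Otherwise \eqref{eq:triples} provides $r'\in R$ with $r'_k=r_k$ and $r'_{k+1}=o$, and we pass through $r'$.

Subdivide each edge of $\Gamma_0$. Place a copy of $\FY^i$ at each $r\in R$, and a copy of $\FA^k$ at the midpoint of each edge of colour $k$. Map the copies of $\FY^i$ at the two ends of this edge into $\FA^k$ by $x_k$ and $y_k$. Let $\FA$ be the colimit.

A mapping path can enter a midpoint from $a\in W_i$ and return to the same end at $b$ exactly if $a\,\theta\,b$. It can continue to the other end at $b$ exactly if $a\,\theta\,b$ and $a\in F_k$. So a mapping path stays in one $\theta$-class, and crosses only edges whose set $F_k$ contains this class. Since the $F_k$ form a polygon, every traced closed path is homotopic to a closed $k$-path for some $k$. Conversely, every closed $k$-path is traced by any point of $F_k\cap F_{k+1}$. By Lemma~\ref{lem:glue}, the fundamental group of $\el\FA$ is
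\[
H'=\pi_1(\Gamma_0,\mathbf o)\big/\langle\!\langle\text{closed $k$-paths},\ k=1,\dots,n\rangle\!\rangle .
\]

\emph{A surjection $H\to H'$.} We compose paths from left to right and compute modulo closed $k$-paths. There is then a unique $k$-path $q_k(r)$ from $\mathbf o$ to $r$, and $q_0=q_n$. An edge $\varepsilon$ of colour $k$ from $r$ to $r'$ satisfies
\[
q_{k-1}(r)\,\varepsilon=q_{k-1}(r')\qquad\text{and}\qquad q_k(r)\,\varepsilon=q_k(r').
\]
So the loop $q_{k-1}(r)q_k(r)^{-1}$ depends only on $k$ and on $s=r_k$. Denote it by $\langle s\rangle_k$. Taking $r=\mathbf o$ gives $\langle o\rangle_k=1$. For every $r\in R$ the product $\langle r_1\rangle_1\cdots\langle r_n\rangle_n$ telescopes to $1$. Applied to \eqref{eq:triples}, this yields
\[
\langle s\rangle_1\langle\bar s\rangle_2=\langle s\rangle_1\langle\bar s\rangle_3=\langle s\rangle_2\langle\bar s\rangle_3=1 .
\]
Hence $\langle s\rangle_1=\langle s\rangle_2=\langle s\rangle_3$ for all $s$, and $s\mapsto\langle s\rangle_1$ defines a homomorphism $\phi:H\to H'$.

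The group $H'$ is generated by the loops
\[
q_0(r)\,\varepsilon\,q_0(r')^{-1}=\bigl(q_0(r)q_k(r)^{-1}\bigr)\bigl(q_0(r')q_k(r')^{-1}\bigr)^{-1}.
\]
As $q_0(r)q_k(r)^{-1}=\langle r_1\rangle_1\cdots\langle r_k\rangle_k$, the map $\phi$ is onto.

\emph{A left inverse.} Put $p_k(r)=r_1\cdots r_k\in H$, so that $p_0(r)=p_n(r)=1$. Label an edge of colour $k$ from $r$ to $r'$ by
\[
p_k(r)p_k(r')^{-1}=p_{k-1}(r)p_{k-1}(r')^{-1}.
\]
The labels along a $k$-path from $r$ to $r'$ multiply to $p_k(r)p_k(r')^{-1}$. So they define a homomorphism $\psi:H'\to H$, and $\psi\langle r_k\rangle_k=p_{k-1}(r)^{-1}p_k(r)=r_k$. Thus $\psi\phi=id$, and $\phi$ is an isomorphism.
\end{proof}

\subsection{From Links to Faces}
In this subsection and the next, $\J$ is a tame finite category. Later it will be a category of elements.

\begin{lem}\label{lem:sound}
For each admissible link $\lambda$ from $x$ to $y$ there is an arrow $h:x\to y$ of $\Pi(\J)$ such that the map $a^-\mapsto a$, $b^+\mapsto bh$, with values in $\Pi(\J)$, is constant on the classes of $\lambda$.
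\end{lem}

\begin{proof}
For $\lambda_f$ take $h=f$. For converses and composites, invert and compose the arrows $h$. For (A3) take the identity. In (A4) we have $a=ah$ for some $a$. So $h$ is the identity, and the added pairs are respected.
\end{proof}

Let $\theta_x$ be the equivalence relation on $W_x$ generated by all $\lambda^-$, for admissible links $\lambda$ starting at $x$. The link $[\theta_x]$ is admissible, because it is a composite of links $[\lambda^-]$. Put $V_x=W_x/\theta_x$.

Call an admissible link $\sigma$ from $x$ to $y$ \emph{reduced} if $\sigma^-=\theta_x$ and $\sigma^+=\theta_y$. Every admissible link $\lambda$ is contained in the reduced link $[\theta_x];\lambda;[\theta_y]$. We regard a reduced link as a partial bijection from $V_x$ to $V_y$, and use the usual notation for maps. Reduced links have four properties.
\begin{enumerate}
\item[(R1)] They include the identities and are closed under inverses and composition.
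\item[(R2)] For $f:x\to y$, the rule $a\mapsto af$ defines an everywhere defined reduced link $f^*:V_y\to V_x$.
\item[(R3)] A reduced link from $x$ to $x$ with a fixed point is a partial identity.
\item[(R4)] Each $a\in V_x$ determines an arrow $a$ of $\Pi(\J)$. If $\sigma$ is reduced, then $a$ and $\sigma(a)$ have the same target, and $\sigma(a)^{-1}a$ is independent of $a\in\operatorname{dom}\sigma$.
\end{enumerate}
Here (R1) is clear, and (R2) follows by reducing the converse of $\lambda_f$. For (R3), apply (A4) to the reduced link $\sigma$. The left restriction of the result relates $b$ with $\sigma(b)$ and is contained in $\theta_x$, so $b=\sigma(b)$ in $V_x$. Finally, (R4) is Lemma~\ref{lem:sound}.

\begin{defi}[Faces and Blocks]
A \emph{face} at $x$ is a non-empty subset of $V_x$ that is a singleton or the domain of a reduced link. The category $\PP$ has as objects the pairs $(x,F)$, with $F$ a face at $x$. Its arrows $(x,F)\to(y,F')$ are the maps $F\to F'$ that are restrictions of reduced links from $x$ to $y$.

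Let $|F|\ge2$. A \emph{block} of $F$ is a class $C$ of the smallest equivalence relation on $F$ that relates any two points of a face properly contained in $F$. An isomorphism of blocks $(x,F,C)\to(y,F',C')$ is an isomorphism $\sigma:(x,F)\to(y,F')$ with $\sigma C=C'$.
\end{defi}

If $\sigma$ is reduced, then $\sigma^{-1}\sigma$ is the partial identity on its domain. Consequently, a non-empty intersection of two faces at $x$ is a face, and a reduced link carries each face in its domain to a face. By (R3), the automorphism group of $(x,F)$ acts freely on $F$.

Moreover, \emph{the faces at $x$ contain no polygon}. A singleton cannot occur in a polygon, since its point would lie in three of the sets. A polygon of domains would, by its partial identities, make $\J$ wild. This is the only use of tameness.

\begin{lem}\label{lem:faces}
The groupoids $\Pi(\J)$ and $\Pi(\PP)$ are equivalent.
\end{lem}

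\begin{proof}
Define $\Phi:\Pi(\PP)\to\Pi(\J)$ by $\Phi(x,F)=x$ and $\Phi(\sigma)=\sigma(a)^{-1}a$, for any point $a$ of the source face of $\sigma$. This is a functor by (R4). Define $\Psi:\Pi(\J)\to\Pi(\PP)$ by $\Psi(x)=(x,V_x)$ and $\Psi(f)=(f^*)^{-1}$. Since $f^*(id)=f$, we have $\Phi\Psi=id$.

We show that the inclusions $\iota_F:(x,F)\to(x,V_x)$ form a natural isomorphism $id\cong\Psi\Phi$. Let $\sigma:(x,F)\to(y,F')$. Choose $a:x\to z$ representing a point of $F$, and $b:y\to z$ representing its image. Then $\Psi\Phi(\sigma)=b^*(a^*)^{-1}$. Let $u:(z,\{id_z\})\to(x,F)$ be the restriction of $a^*$. In $\PP$ we have
\[
\iota_F\,u=a^*\iota_{\{id_z\}}\qquad\text{and}\qquad\iota_{F'}\,\sigma\,u=b^*\iota_{\{id_z\}},
\]
since the two sides of each equation agree on the single point. Hence $\Psi\Phi(\sigma)\,\iota_F\,u=\iota_{F'}\,\sigma\,u$ in $\Pi(\PP)$, where $u$ can be cancelled.
\end{proof}

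\subsection{From Faces to Graphs of Groups}

\begin{lem}\label{lem:trees}
One can choose for each block $(x,F,C)$ a face $p(F,C)\subseteq C$, different from $F$, such that the following holds.
\begin{enumerate}
\item[(a)] $\sigma\,p(F,C)=p(\sigma F,\sigma C)$ for every isomorphism $\sigma$ out of $(x,F)$.
\item[(b)] For a face $F$ at $x$, let $T_F$ be the graph whose vertices are the faces $F'\subseteq F$, with one edge $p(F',C)\to F'$ for each block $C$ of each such $F'$. Then $T_F$ is a tree.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|F|$, for all $x$ simultaneously. For a singleton there is nothing to do. Let $|F|\ge2$, and let $\partial T$ be the union of the trees $T_{F'}$ with $F'\subsetneq F$. By definition, $T_{F'}\cap T_{F''}$ is the tree $T_{F'\cap F''}$ if $F'$ and $F''$ meet, and is empty otherwise. In particular, the components of $\partial T$ correspond to the blocks of $F$.

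We claim that $\partial T$ is a forest. Otherwise there is a closed path $\omega_1\cdots\omega_n$ that is not null-homotopic, where each $\omega_k$ lies in some $T_{F_k}$ with $F_k\subsetneq F$. Choose it with $n$ minimal. Consecutive faces $F_k$ and $F_{k+1}$ meet, as their trees share a vertex.

The trees $T_{F_1},\dots,T_{F_n}$ have no common vertex. For if $u$ were one, we could join $u$ to the end of each $\omega_k$ inside the tree $T_{F_k}\cap T_{F_{k+1}}$. This would split the closed path into loops that each lie in a single tree. It follows that $n\ge3$, and that for $n=3$ the faces form a polygon.

Let $n\ge4$, and suppose that $T_{F_k}$ and $T_{F_l}$ share a vertex $u$, where $2\le l-k\le n-2$. Reroute $\omega_k$ and $\omega_l$ through $u$ inside their trees, and cut at $u$. We obtain two closed paths, with $l-k+1$ and $n-(l-k)+1$ pieces. Both numbers are less than $n$, and one of the two paths is not null-homotopic. This contradicts minimality. So non-consecutive faces are disjoint, and again we have a polygon. Since the faces at $x$ contain no polygon, the claim follows.

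By (a) for smaller faces, the automorphism group of a block $(x,F,C)$ acts on the component of $\partial T$ belonging to $C$, and preserves the direction of edges. This component is a finite tree. The group fixes its centre, which is a vertex or an edge, and hence it fixes a vertex. Choose such a vertex $p(F,C)$ for one block in each isomorphism class, and transport it to the others. This is well defined and gives (a). Finally, $T_F$ consists of the forest $\partial T$ and the new vertex $F$, joined to each component by one edge. So it is a tree.
\end{proof}

Let $\FQ$ be the groupoid generated by the groupoid of isomorphisms of $\PP$ and by one arrow
\[
e_{F,C}:(x,p(F,C))\to(x,F)
\]
for each block $(x,F,C)$, subject to the relations
\begin{equation}\label{eq:gog}
\sigma\,e_{F,C}=e_{\sigma F,\sigma C}\;\sigma|_{p(F,C)}
\end{equation}
for all isomorphisms $\sigma$ out of $(x,F)$.

On choosing one face and one block in each isomorphism class, this becomes the standard presentation of the fundamental groupoid of a graph of groups \cite{Higgins}. We call it $\mathcal G(\J)$. Its vertices are the isomorphism classes of faces, and its edges are the isomorphism classes of blocks. Each carries its automorphism group. The group of an edge $(x,F,C)$ is a subgroup of that of $(x,F)$, and it maps to the group of $(x,p(F,C))$ by restriction. This map is injective, because automorphisms act freely on $F$.

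\begin{thm}[Condition for Tame Categories]\label{theo:criterion}
Let $\J$ be a tame finite category. Then $\Pi(\J)$ is equivalent to the fundamental groupoid of the finite graph of finite groups $\mathcal G(\J)$. In particular, all fundamental groups of $\J$ are virtually free. They are all trivial if and only if
\begin{enumerate}
\item no face has a non-trivial automorphism, and
\item the number of isomorphism classes of faces minus the number of isomorphism classes of blocks equals the number of components of $\J$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:faces}, the first claim follows once we show $\FQ\cong\Pi(\PP)$. Sending each $e_{F,C}$ to the inclusion of $p(F,C)$ into $F$ defines a functor $\FQ\to\Pi(\PP)$.

For the inverse, let $F'\subseteq F$ be faces at $x$. Let $t(F',F)$ be the arrow of $\FQ$ obtained by multiplying the generators $e^{\pm1}$ along a path from $F'$ to $F$ in the tree $T_F$. It does not depend on the path. Since $T_{F'}\subseteq T_F$, we have $t(F',F)\,t(F'',F')=t(F'',F)$. By \eqref{eq:gog}, applied to each edge of the path, we have
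\[
\sigma\,t(F',F)=t(\sigma F',\sigma F)\,\sigma|_{F'}
\]
for every isomorphism $\sigma$ out of $(x,F)$. Every arrow of $\PP$ is uniquely an isomorphism onto its image followed by an inclusion. The two equations show that replacing the inclusion by $t$ gives a functor $\PP\to\FQ$, and hence a functor $\Pi(\PP)\to\FQ$.

The two functors are mutually inverse. On the one hand, $t(p(F,C),F)=e_{F,C}$. On the other hand, a zigzag of inclusions from $F'$ to $F$ among faces contained in $F$ is equal in $\Pi(\PP)$ to the inclusion of $F'$, because all these inclusions commute with the inclusions into $F$.

By (G4), the fundamental groups are virtually free. They are trivial if and only if all vertex groups are trivial and the underlying graph is a forest. A finite graph is a forest if and only if its number of vertices minus its number of edges is its number of components. This gives (1) and (2).
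\end{proof}

\subsection{Combining the Results}
A finite category has finitely many links, so its admissible links can be computed by closing under (A1)--(A4). A polygon in $W_i$ has at most $|W_i|$ members. Hence tameness is decidable.

Let $\I$ be tame, let $\FD$ be a finite diagram, and put $\J=\el\FD(X)$ for a sort $X$. Under the identifications $W_x=W_i$, every application of a rule in $\J$ is an application of the same rule in $\I$. So admissible links of $\J$ are admissible in $\I$, and $\J$ is tame. By Theorem~\ref{theo:criterion}, the fundamental groups of $\FD$ are virtually free. A non-trivial virtually free group has a non-trivial finite quotient, so VK and finitely VK agree by Lemma~\ref{lem:mono}. The conditions of Theorem~\ref{theo:criterion} can be checked in cubic time, as Sect.~\ref{sec:algo} shows. This proves (T).

Let $\I$ be wild. Take the diagram of Proposition~\ref{prop:wild} and regard its sets as constant presheaves. This diagram has fundamental group $H$ at every sort. By Lemma~\ref{lem:mono}, it is VK if and only if $H$ is trivial, and finitely VK if and only if $H$ has no non-trivial finite quotient. Conversely, finite presentations of the fundamental groups of a finite diagram can be computed, so being VK is recursively enumerable. The remaining claims of (W) now follow from (G1), (G2) and (G3). \qed

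\section{Counterexamples for other Shapes and Categories}\label{sec:counter}

\subsection{Infinite Shapes}
The dichotomy for groups fails for shapes that are only finitely presented. Consider the monoid $\mathbb N^2$, the shape of two commuting endomorphisms, acting on a finite set $A$. Some $t=(k,k)$ with $k\ge1$ acts idempotently. The arrows $z\to tz$ are natural in $z$, so the elements of $A$ and those of $tA$ give equivalent fundamental groupoids. On $tA$ the action extends to $\mathbb Z^2$, and the fundamental groups are the stabilizers. These have finite index in $\mathbb Z^2$. So the only group that occurs is $\mathbb Z^2$, which is not virtually free.

\subsection{Van Kampen without Simple Connectivity}
Lemma~\ref{lem:mono} is specific to presheaves, even for the tame shape of pushouts. K\"onig and Wolter ask whether VK can hold without path uniqueness in less artificial categories than the one in their example \cite[Sect.~7]{KW}. It can, in the category of groups.

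\begin{prop}
For all groups $K$ and $L$, the pushout of the projections $K\leftarrow K\times L\to L$ is VK in the category of groups. If $K$ and $L$ are non-trivial, path uniqueness fails.
\end{prop}

\begin{proof}
The pushout is the trivial group. Consider a cartesian transformation from a span $E_1\leftarrow E\to E_2$, with middle component $\tau:E\to K\times L$. The maps $E\to E_1$ and $E\to E_2$ are onto, and $\tau$ maps their kernels $L'$ and $K'$ isomorphically onto $L$ and $K$. Hence $K'\cap L'=1$, and $\tau$ maps the normal subgroup $K'L'$ isomorphically onto $K\times L$. So $E=M\times K'\times L'$ with $M=\ker\tau$, and the transformation is isomorphic to $\kappa^*M$.

A morphism between two such transformations preserves the three factors and is the identity on $K$ and $L$. So it is just a homomorphism between the groups $M$, and $\kappa^*$ is an equivalence.

For $k\ne1$ and $l\neq1$, the elements $(1,1),(1,l),(k,l),(k,1)$ of $K\times L$ lie on a non-empty closed mapping path that repeats no segment.
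\end{proof}

\section{Practical Guidelines}\label{sec:practice}

\subsection{The Verification Algorithm}\label{sec:algo}
Tameness is checked once, when the shape is fixed. Given a finite diagram $\FD$ of size $m$, do the following for each sort $X$, with $\J=\el\FD(X)$.
\begin{enumerate}
\item Compute the components of $\J$, i.e., the colimit at sort $X$.
\item Compute the table of all triples $(x,\lambda,y)$, where $\lambda$ is an admissible link of $\J$ from $x$ to $y$, by closing under (A1)--(A4).
\item Read off the relations $\theta_x$, the reduced links, the faces and the blocks.
\item Sort faces and blocks into isomorphism classes, and test conditions (1) and (2) of Theorem~\ref{theo:criterion}.
\end{enumerate}
The diagram is VK if and only if the test succeeds for all sorts. The trees of Lemma~\ref{lem:trees} need not be constructed.

The number of links between two given elements is bounded in terms of $\I$. So the table has $O(m^2)$ entries. Each entry is inserted once and is composed with $O(m)$ others, so step 2 takes time $O(m^3)$. There are $O(m)$ faces and blocks, and the isomorphisms between two of them are found by a bounded number of look-ups. So the other steps take time $O(m^2)$.

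The algorithm is also useful for wild shapes, since Theorem~\ref{theo:criterion} only needs $\J$ to be tame. This can be read off the table. If it holds, the answer is correct whatever the shape.

\subsection{Shapes without Commutativity Conditions}
Let $\I$ be free on a graph without directed cycles. Then $\J$ is free on the graph $\Lambda$ whose edges are the pairs of an element and a generating arrow applied to it. By Example~\ref{ex:shapes}(1), no face has a non-trivial automorphism. A vertex $x$ without outgoing edges contributes one class of faces and no block. Any other vertex contributes the two classes $(x,V_x)$ and $(x,\{id_x\})$. The blocks of $V_x$ are then $\{id_x\}$ and one block for each edge leaving $x$.

So the difference in condition (2) is the number of vertices of $\Lambda$ minus its number of edges. The test says that $\Lambda$ is a forest, which is the path uniqueness condition of \cite{KW}.

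\subsection{The Size of Witnesses}
When VK fails, a modeler will want to see an instance that cannot be amalgamated. Call a cartesian transformation outside the essential image of $\kappa^*$ a \emph{witness}.

\begin{cor}
Let $\G=Set$, let $w$ be the largest of the numbers $|W_i|$, and put $\ell=\operatorname{lcm}(2,1,\dots,w)$. If $\I$ is tame, every finite diagram that is not VK has a witness whose fibres have $\ell$ elements. If $\I$ is wild, no computable function of the size of the diagram bounds the size of its smallest finite witness, among the diagrams that have one.
\end{cor}

\begin{proof}
In the tame case, each vertex group of $\mathcal G(\el\FD)$ acts freely on a set of at most $w$ points, so its order divides $\ell$. Let it act freely on a set of $\ell$ points. Each edge group then acts freely in two ways, and we assign to the edge a bijection intertwining the two actions. This defines a functor from the fundamental groupoid to $Set$. It is a witness if some vertex group is non-trivial. Otherwise the graph has a cycle, and we choose the bijections so that this cycle acts non-trivially.

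In the wild case, a computable bound would make it decidable whether a diagram is finitely VK.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conc}
For every finite shape, the VK property of finite diagrams of presheaves is either decidable in cubic time or undecidable. Polygons of admissible links are the only obstruction to decidability. Without them, path uniqueness survives as a condition on a graph of finite groups. With them, the shape can encode every finitely presented group.

We have not tried to optimize the algorithm. Path uniqueness in a graph can be tested in logarithmic space, and we do not know whether this is possible for every tame shape. We also do not know the exact complexity of deciding tameness.

In graph transformation, some arrows of a diagram are usually required to be monic. The gluing in Sect.~\ref{sec:wild} does not respect such requirements, so a classification of shapes with marked arrows remains open. The same is true of categories of algebras, where by Sect.~\ref{sec:counter} the VK property is no longer governed by the fundamental groups used here.

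\end{document}
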